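\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\y}{\boldsymbol y}

\begin{document}

\title{Zero-Error Feedback Capacity of Finite-State Channels with a Hidden State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a channel with memory, the errors that can occur depend on a state
that the terminals may not see. The zero-error feedback capacity of such
a channel is known when the state is observed, and for some special
families such as additive noise channels. We determine it for every
finite-state channel with a hidden state and an unknown initial state.
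The capacity is zero unless one bit can be sent, which is decidable.
Otherwise, for every $m$, it lies within $|\cS|/m$ of the normalized
value of an explicit finite game on blocks of length $m$, where $\cS$ is
the state set. In particular, it is computable to any accuracy.

We also show that this description cannot be replaced by an exact
finite procedure: it is undecidable whether the capacity reaches a
given integer. Finally, we find the capacity of the $q$-ary trapdoor
channel, which equals $\log_2\big((q+\sqrt{q^2+8q})/4\big)$.
\end{abstract}

\section{Introduction}

In many storage and communication media, the errors that are possible
at a given moment depend on the past. On a granular magnetic medium, for
instance, a bit can be overwritten by its predecessor only if the two
share a grain, and neither the writer nor the reader knows where the
grains are \cite{MBK}. Such media are modeled by finite-state channels.
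This paper concerns the rate at which a finite-state channel can be used
with no errors at all, when the encoder sees each output before choosing
the next input.

Shannon \cite{Sh} solved the memoryless case in 1956. The capacity is
zero if every two inputs can produce a common output, and is otherwise
given by a linear program. Zhao and Permuter \cite{ZP} extended this to
finite-state channels whose state is revealed to both terminals, and
obtained a dynamic program. Saberi, Farokhi and Nair \cite{SFN} studied
the problem without state information. They showed that it governs the
stabilization of linear systems over a noisy link, and solved it for a
class of additive noise channels. For the binary trapdoor channel, the
answer is the logarithm of the golden ratio \cite{PCVW}.

For a general channel with a hidden state, we know of no earlier formula
or algorithm. Short codes give lower bounds that converge to the
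capacity, but they do not tell us how close we are. This is a real
concern, since the ordinary capacity of a finite-state channel with a
given initial state cannot be approximated by any algorithm \cite{EP}.

We use the following model. A channel has finite input, output and state
alphabets $\cX,\cY,\cS$ and a set of \emph{transitions} $(s,x,y,s')$,
namely those of positive probability. Every pair $(s,x)$ begins at least
one transition. For $B\subseteq\cS$, let
$$
\delta(B,x,y)=\{s':(s,x,y,s')\text{ is a transition},\ s\in B\}.
$$
A \emph{strategy} of length $n$ is a sequence $\sigma$ of maps
$\sigma_i:\cY^{i-1}\to\cX$, $1\le i\le n$. For $\y\in\cY^n$, put $B_0=B$,
$$
B_i=\delta\big(B_{i-1},\sigma_i(y_1,\dots,y_{i-1}),y_i\big),
$$
and $\delta(B,\sigma,\y)=B_n$. We call $\y$ \emph{compatible} with
$\sigma$ from $B$ if this set is nonempty.

A \emph{code} from $B$ assigns a strategy to each message so that no
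$\y$ is compatible with the strategies of two messages. Let $M(n,B)$ be
the largest number of messages in a code of length $n$, and let
$$
C_0(B)=\lim_{n\to\infty}\frac1n\log M(n,B)
$$
when the limit exists. The \emph{zero-error feedback capacity} is
$C_0=C_0(\cS)$, the case in which the initial state is unknown.

As an example, the $q$-ary trapdoor channel holds one symbol $s$. On
input $x$, it emits either $s$ or $x$ and keeps the other. An encoder
that knows the initial state can follow the state, but the decoder has
a different candidate for each message. This is what prevents the use
of \cite{ZP} in general.

Our method comes from the work of Mazumdar, Barg and Kashyap on
grain-correcting codes \cite[Proposition~4]{MBK}. They sort codewords by
their first $m$ symbols into cliques, each lying in the preimage of one
output word. The tails of the codewords in a clique form a shorter code,
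and repeating the step gives an upper bound. We index the cliques by an
output word together with a set of possible states. With feedback the
step can then be reversed, at the cost of a factor that does not depend
on $m$. The bound therefore becomes tight, at a known speed.

In Section~II, we relate the size of codes to a linear program and
decide when the capacity is positive. In Section~III, we prove the
clique bound and its reverse, and derive our main result,
Theorem~\ref{thm:main}. It also covers a known initial state under a
decidable condition. We do not determine $C_0(B)$ for $B\ne\cS$ when that
condition fails. In Section~IV, we show that exact comparison of $C_0$
with a threshold is undecidable. In Section~V, we solve the $q$-ary
trapdoor channel.

Several ingredients are borrowed. Section~II adapts the arguments of
Shannon \cite{Sh} and Elias \cite{El}, and tracking sets of states is the
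subset construction for automata. Games whose payoff is a growth rate
were studied in \cite{As}. Replacing a sum by its largest term, at the
cost of a dimension factor, is a familiar way to estimate products of
nonnegative matrices.

All logarithms are to base 2. We write $\cB$ for the family of nonempty
subsets of $\cS$, and $N=|\cB|=2^{|\cS|}-1$.

\section{Constructions of feedback codes}

For $B\in\cB$, define
\begin{equation}\label{eq:alpha}
\alpha_n(B)=\min_\pi\max_{\y\in\cY^n}
\pi\{\sigma:\delta(B,\sigma,\y)\ne\emptyset\},
\end{equation}
where $\pi$ ranges over distributions on strategies of length $n$, and
$\alpha_0(B)=1$. Every strategy has a compatible output, so
$|\cY|^{-n}\le\alpha_n(B)\le1$. Also, $\alpha_n(B)$ is nonincreasing in
$n$ and nondecreasing in $B$. Taking $\pi$ uniform on a code gives
\begin{equation}\label{eq:packing}
M(n,B)\le 1/\alpha_n(B).
\end{equation}
An encoder that randomizes as it goes also defines a distribution $\pi$,
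since all its random choices can be made in advance.

To approach (\ref{eq:packing}), we first reduce the messages to a short
list and then eliminate them one at a time. Call $(B_1,B_2)\in\cB^2$
\emph{resolvable} if there are strategies $\sigma^{(1)},\sigma^{(2)}$ of
a common length such that no output is compatible both with
$\sigma^{(1)}$ from $B_1$ and with $\sigma^{(2)}$ from $B_2$. Call $B$
\emph{separable} if every pair of nonempty sets of the form
$(\delta(B,\sigma,\y),\delta(B,\sigma',\y))$, including $(B,B)$, is
resolvable.

\begin{proposition}\label{prop:sep}
A resolvable pair can be resolved by strategies of length $N^2$, and
separability is decidable. The set $\cS$ is separable if and only if
$M(N^2,\cS)\ge2$. If it is, every $B\in\cB$ is separable. If it is not,
$M(n,\cS)=1$ for all $n$.
\end{proposition}
\begin{IEEEproof}
Let $W_n$ be the set of pairs resolvable in length $n$. Then
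$W_0=\emptyset$. A pair $(B_1,B_2)$ lies in $W_{n+1}$ if and only if
there are inputs $x_1,x_2$ with the following property: for every $y$,
either one of the sets $\delta(B_i,x_i,y)$ is empty, or the two form a
pair in $W_n$. Thus $W_{n+1}$ is determined by $W_n$ and contains it.
There are $N^2$ pairs, so the sequence is constant from $n=N^2$ on. The
pairs reachable from $(B,B)$ are found by a search of a finite graph.

Strategies that resolve $(\cS,\cS)$ resolve every pair, because $\delta$
is monotone in its first argument. They are the same thing as a code
with two messages from $\cS$. The remaining claims follow.
\end{IEEEproof}

\begin{proposition}\label{prop:code}
Let $L\ge1$ and $M=\lfloor|\cY|^{-n/(L+1)}/\alpha_n(B)\rfloor$. There
are $M$ strategies of length $n$ such that each output is compatible
from $B$ with at most $L$ of them. If $B$ is separable, then
$$
M(n+LN^2,B)\ge M.
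$$
\end{proposition}
\begin{IEEEproof}
Draw $M$ strategies independently from an optimal distribution in
(\ref{eq:alpha}). The expected number of pairs consisting of an output
and a set of $L+1$ messages, all compatible with it, is at most
$$
|\cY|^n\frac{(M\alpha_n(B))^{L+1}}{(L+1)!}\le\frac12 .
$$
Hence some choice has no such pair.

Now let $B$ be separable, and use these strategies for the first $n$
steps. Call a message \emph{live} if the output so far is compatible
with its strategy. The live messages and their sets of possible states
are determined by the output, so both terminals know them. At most $L$
messages are live, and a message that is not live never becomes live
again.

Continue with $L$ rounds of length $N^2$. If at least two messages are
live at the start of a round, take the first two. Their sets of states
form a resolvable pair, and they use resolving strategies. In all other
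cases, and for all other messages, the input is a fixed symbol. At most
one of the two chosen messages remains live. So at most one message is
live at the end.
\end{IEEEproof}

\section{Bounds on the size of feedback codes}

It remains to find the exponential decay rate of $\alpha_n(B)$. No single
value of $\alpha_n$ obviously bounds this rate on both sides, because
different messages may lead to different sets of states.

\subsection{Bounds Based on Clique Partitions}

Fix $m\ge1$ and let $J$ be the number of strategies of length $m$. Let
$\Pi_m$ be the finite set of distributions on these strategies whose
probabilities are rational with a common denominator at most $2J$.

\begin{lemma}\label{lem:round}
For every distribution $\pi$ on strategies of length $m$, there is
$\pi'\in\Pi_m$ with $\pi'\le2\pi$ pointwise.
\end{lemma}
\begin{IEEEproof}
Let $k_\sigma=\lfloor2J\pi(\sigma)\rfloor$ and $K=\sum_\sigma k_\sigma$.
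Then $J\le K\le2J$. Take $\pi'(\sigma)=k_\sigma/K$.
\end{IEEEproof}

For $\y\in\cY^m$ and $B,B'\in\cB$, the strategies $\sigma$ with
$\delta(B,\sigma,\y)=B'$ form a clique: they are all compatible with
$\y$, and nothing in their past affects their future except $B'$. For
fixed $B$ and $\y$, these cliques partition the compatible strategies
into at most $N$ classes. Put
$$
\pi(B,\y,B')=\pi\{\sigma:\delta(B,\sigma,\y)=B'\},
$$
and for a positive function $v$ on $\cB$ define
\begin{equation}\label{eq:G}
(G_mv)(B)=\min_{\pi\in\Pi_m}\ \max_{\y\in\cY^m,\,B'\in\cB}
\pi(B,\y,B')\,v(B').
\end{equation}
The map $G_m$ preserves positivity, is monotone, and commutes with
multiplication by positive constants.

\begin{proposition}\label{prop:peel}
For $m\ge1$, $n\ge0$ and $B\in\cB$,
$$
\tfrac12\,(G_m\alpha_n)(B)\le\alpha_{m+n}(B)\le N\,(G_m\alpha_n)(B).
$$
\end{proposition}
\begin{IEEEproof}
For the first inequality, draw a strategy of length $m+n$ from an
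optimal distribution for $\alpha_{m+n}(B)$. Let $\pi$ be the distribution
of its first $m$ maps, and take $\pi'$ from Lemma~\ref{lem:round}. By
(\ref{eq:G}), there are $\y$ and $B'$ such that
\begin{align*}
\pi(B,\y,B')\,\alpha_n(B')&\ge\tfrac12\,\pi'(B,\y,B')\,\alpha_n(B')\\
&\ge\tfrac12\,(G_m\alpha_n)(B)>0.
\end{align*}
Condition on the first $m$ maps lying in the clique indexed by $\y$ and
$B'$. The part of the strategy that follows $\y$ is then a random
strategy of length $n$. By (\ref{eq:alpha}), some $\y'\in\cY^n$ is
compatible with it from $B'$ with conditional probability at least
$\alpha_n(B')$. Thus $(\y,\y')$ is compatible with the whole strategy
from $B$ with probability at least $\pi(B,\y,B')\alpha_n(B')$.

For the second inequality, let $\pi$ attain the minimum in (\ref{eq:G})
for $v=\alpha_n$, and draw $\sigma$ from $\pi$. After the first $m$
outputs $\y$, the encoder knows $B'=\delta(B,\sigma,\y)$, thanks to the
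feedback. If $B'\neq\emptyset$, it continues with an independent strategy
drawn from an optimal distribution for $\alpha_n(B')$. Otherwise it
continues arbitrarily. Any output $(\y,\y')$ is then compatible with
probability at most
$$
\sum_{B'\in\cB}\pi(B,\y,B')\,\alpha_n(B')\le N\,(G_m\alpha_n)(B).
$$
\end{IEEEproof}

Write $\boldsymbol1$ for the constant function $\alpha_0$. Induction on
$k$ gives
\begin{equation}\label{eq:iter}
2^{-k}\,G_m^k\boldsymbol1\le\alpha_{km}\le N^k\,G_m^k\boldsymbol1 .
\end{equation}

\subsection{A Finite Game}

The iterates of $G_m$ are the values of a game $\Gamma_m$ with positions
$\cB$. In position $B$, the sender chooses $\pi\in\Pi_m$. The channel then
chooses $\y\in\cY^m$ and $B'\in\cB$ with $\pi(B,\y,B')>0$, pays
$-\log\pi(B,\y,B')$ to the sender, and play moves to $B'$. By backward
induction, the total payoff of $k$ rounds under optimal play is
$$
V_k(B)=-\log(G_m^k\boldsymbol1)(B).
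$$

We use the theorem of Ehrenfeucht and Mycielski \cite{EM}. Consider a
two-player game of perfect information on a finite graph, with real
payoffs on the moves and a move available at every vertex. For each
starting vertex there is a number $g$ with the following property. The
maximizer has a rule that keeps the lower limit of the average payoff at
least $g$, the minimizer has a rule that keeps its upper limit at most
$g$, and both rules depend only on the current vertex.

Let $g_m(B)$ be this number for $\Gamma_m$ started at $B$, with averages
taken per round.

\begin{lemma}\label{lem:game}
We have $V_k(B)/k\to g_m(B)$ as $k\to\infty$. The number $g_m(B)$ has the
form $\frac1\ell\log r$ with $\ell\le N$ and $r$ rational, and can be
computed exactly.
\end{lemma}
\begin{IEEEproof}
Fix the sender's optimal rule. Every cycle that the channel can then
reach has average payoff at least $g_m(B)$, since otherwise the channel
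could repeat it forever. A play of $k$ rounds splits into cycles and at
most $N$ further rounds. Hence $V_k(B)\ge kg_m(B)-O(1)$. Fixing the
channel's rule gives $V_k(B)\le kg_m(B)+O(1)$ in the same way.

There are finitely many pairs of rules that depend only on the current
vertex. Each pair leads to a cycle of $\ell\le N$ rounds, whose average
payoff is $\frac1\ell\log r$ with $r$ rational. Such numbers can be
compared exactly, and $g_m(B)$ is their max-min.
\end{IEEEproof}

\subsection{The Capacity}

\begin{theorem}\label{thm:main}
For every finite-state channel and every $B\in\cB$, the limit
$C^*(B)=\lim_{n\to\infty}-\frac1n\log\alpha_n(B)$ exists, and for every
$m\ge1$,
\begin{equation}\label{eq:main}
\frac{g_m(B)-\log N}{m}\le C^*(B)\le\frac{g_m(B)+1}{m}.
\end{equation}
If $B$ is separable, then $C_0(B)=C^*(B)$. In particular,
$$
C_0=\begin{cases}
C^*(\cS)&\text{if }M(N^2,\cS)\ge2,\\
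0&\text{otherwise.}
\end{cases}
$$
\end{theorem}
\begin{IEEEproof}
By (\ref{eq:iter}),
$$
V_k(B)-k\log N\le-\log\alpha_{km}(B)\le V_k(B)+k .
$$
Divide by $km$, and use Lemma~\ref{lem:game} and the monotonicity of
$\alpha_n$ in $n$. It follows that the lower and upper limits of
$-\frac1n\log\alpha_n(B)$ both lie in the interval given in
(\ref{eq:main}). The length of this interval tends to 0 as $m$ grows, so
the two limits agree.

By (\ref{eq:packing}), the upper limit of $\frac1n\log M(n,B)$ is at most
$C^*(B)$. If $B$ is separable, Proposition~\ref{prop:code} shows that the
lower limit is at least $C^*(B)-(\log|\cY|)/(L+1)$ for every $L$. Hence
$C_0(B)=C^*(B)$. The last statement follows from
Proposition~\ref{prop:sep}.
\end{IEEEproof}

Since $\log N<|\cS|$, the number $g_m(B)/m$ is within $|\cS|/m$ of
$C^*(B)$. This gives the following corollary.

\begin{corollary}\label{cor:compute}
There is an algorithm that, given a finite-state channel and a rational
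$\epsilon>0$, returns $C_0$ with error at most $\epsilon$.
\end{corollary}

The algorithm is not efficient, as the game grows very quickly with $m$.

\emph{Remark:} Suppose that the output determines the next state and
that $B$ is a single state. Then each $\y$ has at most one clique, so the
factor $N$ in Proposition~\ref{prop:peel} disappears. Allowing all
distributions in (\ref{eq:G}) removes the factor $\frac12$. The case
$m=1$ is then an exact recursion, which is the dynamic program of
\cite{ZP}. For $|\cS|=1$ it gives Shannon's formula.

\emph{Remark:} With a known initial state, some condition such as
separability is needed. Let the first input select one of two permanent
modes, which the output reveals. In the first mode, a ternary input is
replaced by either of the other two symbols. In the second, one bit
passes without noise at every other use. The first mode gives
$C^*\ge\log\frac32>\frac12$, but two messages that enter it can never be
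told apart. So the zero-error rate from the initial state is $\frac12$.

\section{Exact comparison is undecidable}

In the memoryless case, $2^{C_0}$ is a rational number that can be
computed exactly. We now show that nothing similar holds with a hidden
state.

For a finite set $\cA$ of nonnegative $d\times d$ matrices, let $a_n$ be
the largest row sum of any product of $n$ matrices from $\cA$. The
\emph{joint spectral radius} of $\cA$ is
$\rho(\cA)=\lim_{n\to\infty}a_n^{1/n}$.

\begin{theorem}\label{thm:jsr}
Let $\cA$ be a finite set of nonnegative rational $d\times d$ matrices
with row sums at most 1. Suppose that for each $s$, row $s$ is nonzero in
some matrix of $\cA$. Then one can construct a channel with $d$ states
such that
$$
C_0=1-\log\rho(\cA).
$$
\end{theorem}
\begin{IEEEproof}
Let $\cS=\{1,\dots,d\}$, and let $D$ be a common denominator of the
entries. For $A\in\cA$ and $s\in\cS$, choose disjoint sets
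$Z_A(s,s')\subseteq\mathbb Z_D$, $s'\in\cS$, of sizes $D\,A(s,s')$. Let
$$
\cX=\{0,1\}\times\mathbb Z_D,\qquad
\cY=\{0,1\}\times\cA\times\mathbb Z_D .
$$
In state $s$ and on input $(b,u)$, the channel may emit $(b,A,r)$ and
move to $s'$ exactly when $u+r\in Z_A(s,s')$. The assumption on the rows
ensures that some transition is always available. The bit $b$ passes
without noise, so $C_0=C^*(\cS)$ by Theorem~\ref{thm:main}. It suffices to
show that
\begin{equation}\label{eq:jsr}
2^{-n}a_n\le\alpha_n(\cS)\le d\,2^{-n}a_n .
\end{equation}

For the upper bound, use independent uniform inputs. Fix an output with
matrices $A_1,\dots,A_n$, and an initial state $s$. At step $i$, the bit
matches with probability $\frac12$, and $u_i+r_i$ is uniform and
independent of that bit and of the past. So the output is compatible from
$\{s\}$ with probability $2^{-n}$ times the sum of row $s$ of
$A_1\cdots A_n$. A union bound over $s$ gives the upper bound.

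For the lower bound, fix $A_1,\dots,A_n$ and a row $s$ that attain $a_n$.
Choose the output with these matrices, and with its bits and its symbols
$r_i$ independent and uniform. For any fixed strategy, the input at step
$i$ is determined by earlier outputs. So again the bit matches with
probability $\frac12$, and $u_i+r_i$ is uniform and independent of that
bit and of the past. Hence this random output is compatible from $\{s\}$
with probability $2^{-n}a_n$. Averaging over any $\pi$, we find a fixed
output that is compatible with probability at least $2^{-n}a_n$. This
proves (\ref{eq:jsr}).
\end{IEEEproof}

Blondel and Tsitsiklis \cite{BT} proved that no algorithm decides
whether a given finite set of nonnegative rational square matrices has
joint spectral radius at most 1.

\begin{corollary}\label{cor:undec}
No algorithm decides, given a finite-state channel and an integer $R$,
whether $C_0\ge R$.
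\end{corollary}
\begin{IEEEproof}
Given a set $\cA_0$ as in \cite{BT}, choose an integer $k\ge0$ such that
all its row sums are at most $2^k$. Let
$\cA=\{2^{-k}A:A\in\cA_0\cup\{I\}\}$. Theorem~\ref{thm:jsr} applies to
$\cA$, and $\rho(\cA)=2^{-k}\max\{1,\rho(\cA_0)\}$. Thus $C_0\ge k+1$ if
and only if $\rho(\cA_0)\le1$.
\end{IEEEproof}

In particular, no algorithm can convert every channel into a finite
optimization problem, given by polynomials with rational coefficients,
whose value is $2^{C_0}$. By Tarski's theorem, such a value could be
compared exactly with $2^R$.

\section{Capacity of the trapdoor channel}

Particular channels can still have closed forms. Let $q\ge2$, and let
$\cX=\cY=\cS$ have $q$ elements. The transitions of the trapdoor channel
are $(s,x,s,x)$ and $(s,x,x,s)$. Let
$$
z=\frac{q+\sqrt{q^2+8q}}4 ,
$$
so that $2z^2=q(z+1)$ and $1<z<q$.

\begin{proposition}\label{prop:trap}
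For the $q$-ary trapdoor channel and every $B\in\cB$,
$$
\frac{z-1}{2q}\,z^{-n}\le\alpha_n(B)\le
\Big(1+\frac{qz^2}{q-z}\Big)z^{-n}.
$$
\end{proposition}

The proof is in the Appendix. If a symbol $x$ is sent three times, at
least two of the three outputs equal $x$, whatever the initial state.
Hence $\cS$ is separable, and Theorem~\ref{thm:main} gives the following
result.

\begin{theorem}\label{thm:trap}
The zero-error feedback capacity of the $q$-ary trapdoor channel is
$\log z$, whether or not the initial state is known.
\end{theorem}

For $q=2$, the number $z$ is the golden ratio, in agreement with
\cite{PCVW}. We are not aware of an earlier determination for $q>2$.

\section*{Appendix: Proof of Proposition~\ref{prop:trap}}

By monotonicity, it is enough to prove the upper bound for $B=\cS$ and
the lower bound for a single state. From a known state, the input and a
compatible output determine the next state.

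\subsection*{A.1. The Upper Bound}

Let $\beta=(z-1)/((q-1)z^2)$. For each symbol $a$, define
$$
F_a(s,x)=\begin{cases}
z^{-2}&\text{if }x=s,\\
\beta&\text{if }s=a,\ x\ne a,\\
0&\text{if }x=a,\ s\ne a,\\
\beta/2&\text{otherwise,}
\end{cases}
$$
and let $\mu_a(s)=\sum_xF_a(s,x)$. Then $\mu_a(a)=1/z$. For $s\ne a$,
$$
\mu_a(s)=z^{-2}+(q-2)\beta/2=z\beta,
$$
because $(z-1)(2z-q+2)=2(q-1)$. It follows that $\mu_a$ is a probability
distribution.

Suppose that the initial state is drawn from $\mu_{y_0}$ and is known to
the encoder. When the state is $s$ and the last output is $a$ (initially
$a=y_0$), the encoder sends $x$ with probability $F_a(s,x)/\mu_a(s)$.
Starting from the measure $\mu_a$, the output $y$ leaves mass
$F_a(y,y)=z^{-2}$ in state $y$. It leaves mass
$F_a(y,s')+F_a(s',y)=\beta$ in each state $s'\ne y$. The resulting measure
is $\mu_y/z$.

By induction, every output of length $n$ is compatible with probability
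$z^{-n}$. The initial state equals $y_0$ with probability $1/z$, so
$$
\alpha_n(\{y_0\})\le z^{1-n}.
$$

Now let the initial state be unknown. We have $\delta(\cS,x,y)=\cS$ if
$y=x$, and $\delta(\cS,x,y)=\{x\}$ otherwise. Send independent uniform
inputs until an output differs from the input, and then use the rule
above. For a fixed output, the first $k$ inputs agree with it with
probability $q^{-k}$. Therefore
$$
\alpha_n(\cS)\le q^{-n}+\sum_{k=0}^{n-1}q^{-k}z^{1-(n-k-1)}
\le\Big(1+\frac{qz^2}{q-z}\Big)z^{-n}.
$$

\subsection*{A.2. The Lower Bound}

Let $n\ge1$. For $\ell\ge1$, put $p_\ell=\frac23+\frac13(-\frac12)^\ell$.
Then $p_1=\frac12$, $\frac12\le p_\ell<1$, and $2p_{\ell+1}+p_\ell=2$. If
the runs of equal symbols in $\y$ have lengths $\ell_1,\dots,\ell_r$, let
$$
w(\y)=p_{\ell_1}\cdots p_{\ell_{r-1}} .
$$

Fix a strategy and an initial state. Let $\y$ be a nonempty compatible
output whose last run has symbol $a$ and length $\ell$, and let $s$ be
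the state it leads to. Put
$$
f(\y)=\begin{cases}
2w(\y)&\text{if }s=a,\\
2p_\ell\, w(\y)&\text{if }s\ne a.
\end{cases}
$$
Put $f=0$ on incompatible outputs. We claim that
$\sum_yf(\y,y)\ge f(\y)$. Let $x$ be the next input. After division by
$w(\y)$, the two sides are as follows.
$$
\begin{array}{c|c|c}
\text{case}&\sum_yf(\y,y)&f(\y)\\ \hline
s=a,\ x=a&2&2\\
s=a,\ x\ne a&2p_{\ell+1}+p_\ell&2\\
s\ne a,\ x=s&2p_\ell&2p_\ell\\
s\ne a,\ x=a&2p_{\ell+1}+p_\ell&2p_\ell\\
s\ne a,\ x\notin\{s,a\}&p_\ell+p_\ell&2p_\ell
\end{array}
$$
This proves the claim.

Some output of length 1 has $f\ge1$, and $f\le2w$ everywhere. Hence, for
every strategy, the compatible outputs of length $n$ have total weight
$w$ at least $\frac12$. Averaging over an optimal $\pi$ gives
\begin{equation}\label{eq:dual}
\alpha_n(\{s_0\})\sum_{\y\in\cY^n}w(\y)\ge\frac12
\end{equation}
for each initial state $s_0$.

To bound the sum, let $u_0=1$ and
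$u_j=(q-1)\sum_{\ell=1}^jp_\ell u_{j-\ell}$. Sorting the outputs by the
total length $j$ of all their runs but the last, we get
$\sum_{\y}w(\y)=q\sum_{j=0}^{n-1}u_j$. Also,
$$
(q-1)\sum_{\ell\ge1}p_\ell z^{-\ell}
=\frac{(q-1)(z+1)}{(z-1)(2z+1)}=1 ,
$$
so $u_j\le z^j$ by induction. Thus $\sum_{\y}w(\y)\le qz^n/(z-1)$, and
(\ref{eq:dual}) gives the lower bound.

\end{document}
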